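\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem*{minty}{Minty's theorem}
\newtheorem*{maximal}{Stein--Str\"omberg inequality}
\newtheorem*{ball}{Ball's theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Geometry of near-degeneracy in conic\\ and semidefinite programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

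\begin{document}
\maketitle

\begin{abstract}
The convergence theory of semidefinite programming relies on strict complementarity and nondegeneracy, which hold outside a set of data of Lebesgue measure zero. Running times, however, depend on the margins by which these properties hold, and hence on the measure of a neighborhood of that set. We bound this measure for Gaussian perturbations of an arbitrary instance. For every proper convex cone, we show that the distance to ill-posedness, the size of the solution and the constant in a Lipschitz error bound are polynomially controlled with high probability. For semidefinite programs the same holds for the margin of strict complementarity. This gives a smoothed analysis of the Renegar and Grassmann condition numbers for general cones, a problem posed by B\"urgisser and Cucker. It also implies that the alternating direction method of multipliers solves a smoothed conic program to accuracy $\varepsilon$ in a number of iterations that is polynomial in the dimension, the inverse noise level and $\log(1/\varepsilon)$.
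\end{abstract}

\noindent\textit{Key words and phrases.} Semidefinite programming, conic programming, smoothed analysis, strict complementarity, condition number, error bound, tube volume, monotone operator.

\section{Introduction}

Conic programs are a common language for convex optimization. They are usually solved numerically, and how fast this can be done depends on the instance. Let $\K\subset\R^N$ be a \textit{proper} cone, that is, a closed, convex, pointed cone with nonempty interior, and let $\K^*$ be its dual cone. An \textit{instance} consists of $A\in\R^{m\times N}$ with $1\le m\le N$, $b\in\R^m$ and $c\in\R^N$. It defines the pair of programs
\[
\min\{\ip cx: Ax=b,\ x\in\K\},\qquad \max\{\ip by: A^Ty+z=c,\ z\in\K^*\}.
\]
A \textit{solution} is a triple $(x,y,z)$ that satisfies all these constraints and has duality gap $\ip xz=0$. An instance with a solution is \textit{solvable}. In a \textit{semidefinite program} (SDP), $\R^N$ is the space $\Sym^n$ of symmetric $n\times n$ matrices with the trace inner product, $N=n(n+1)/2$, and $\K=\K^*$ is the positive semidefinite cone. In this case we write $X,Z,C$ for $x,z,c$.

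In the worst case SDPs behave much worse than linear programs. For example, their error bounds are only H\"olderian, with an exponent that can be exponentially small \cite{Sturm}. Analyses of fast convergence therefore assume regularity of the solution. The following two properties are quantitative forms of the usual assumptions.

\begin{defn}\label{def:sc}
Given $\lambda\ge0$, a solution of an SDP is \textit{$\lambda$-strictly complementary} if all eigenvalues of $X+Z$ exceed $\lambda$.
\end{defn}

\begin{defn}\label{def:stable}
Given $t>0$, an instance $(A,b,c)$ is \textit{$t$-stable} if it has a solution $(x,y,z)$ such that
\[
\|(x',y')-(x,y)\|\le t\,\|(b',c')-(b,c)\|
\]
for every solution $(x',y',z')$ of every instance $(A,b',c')$ with $\|(b',c')-(b,c)\|\le 1/t$.
\end{defn}

A $t$-stable instance has a unique solution. Since an approximate solution is an exact solution of a nearby instance, stability amounts to a Lipschitz error bound. It is a \L ojasiewicz inequality with exponent one.

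Alizadeh, Haeberly and Overton \cite{AHO} proved that strict complementarity and nondegeneracy hold for almost every solvable SDP. Related statements for other convex sets appear in \cite{PT,BDL}. Thus almost every solvable SDP satisfies both definitions for \textit{some} $\lambda>0$ and $t<\infty$. Under such assumptions the alternating direction method of multipliers (ADMM) eventually converges linearly \cite{HSZ,KJY}. These results do not say how small $\lambda$ or how large $t$ typically is, so they give no complexity bound.

Uhler, Raskutti, B\"uhlmann and Yu \cite{URBY} showed how much can be lost between a statement of this kind and its quantitative form. The faithfulness assumption of causal inference fails only on a union of real algebraic hypersurfaces. They thickened these hypersurfaces and estimated the resulting volume as area times thickness, using Crofton's formula and the \L ojasiewicz inequality. For special graphs they obtained explicit bounds by expanding the defining minors into monomials and sums of squares. They found that the thickened set can fill almost the entire parameter space. The degenerate SDPs also lie on real algebraic hypersurfaces, and the algebraic degrees that occur in semidefinite programming grow rapidly with $n$ \cite{NRS}. It is therefore natural to ask whether the same happens here. Tube estimates in terms of the degree \cite{BCL} do not exclude it.

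The standard framework for this question is smoothed analysis, in which an arbitrary instance is perturbed by Gaussian noise of standard deviation $\sigma$. For \textit{polyhedral} problems the answer is known. Dunagan, Spielman and Teng \cite{DST} bounded the smoothed value of Renegar's condition number \cite{Renegar} for linear programs, and Spielman and Teng \cite{ST} bounded the margins that govern the termination of interior-point methods. Anagnostides and Sandholm \cite{AS} proved a polynomial smoothed error bound for matrix games. These proofs work with individual constraints or with an optimal basis.

Less is known for other cones. Amelunxen and B\"urgisser \cite{AB} showed that the Grassmann condition number of a \textit{centered} Gaussian matrix has expected logarithm less than $1.5\log N+1.5$ for every proper cone. They also computed the distribution of the optimal rank of a centered Gaussian SDP \cite{ABrank}. A smoothed analysis of this condition number is one of the open problems in the book of B\"urgisser and Cucker \cite[Problem P.6]{BC}. Cifuentes and Moitra \cite{CM} used tube estimates for a smoothed analysis of the Burer--Monteiro method, with a running time polynomial in $1/\varepsilon$. To our knowledge, no polynomial smoothed bound on $1/\lambda$ or $t$ is known for SDPs.

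In this paper we study the analogue of the volume question of \cite{URBY} for conic programs, and we find that the thickened exceptional set is small. We obtain three estimates. First, for an SDP with any fixed $A$, perturbing $b$ and $C$ gives $\lambda$-strict complementarity except with probability $O((1+\|A\|)n^{3/2}\lambda/\sigma)$. The reason is that the density of the solution has a sum-of-squares expansion that is monotone in the eigenvalues. Second, for any cone and any fixed $A$, an instance with a solution of norm at most $R$ is $t$-stable except with probability $O(N^3R/(\sigma t))$. Third, for any cone, a perturbed matrix $A$ lies within $\varepsilon$ of an ill-posed matrix with probability $O(N^{3/4}\varepsilon/\sigma)$. This answers the question of B\"urgisser and Cucker for Gaussian perturbations.

Together, these estimates show that a perturbed solvable instance is polynomially conditioned in all these respects. As a consequence ADMM converges linearly from the origin at an inverse polynomial rate, for every proper cone. For SDPs, a feasible point with an inverse polynomial duality gap already determines the optimal ranks and is a starting point for quadratically convergent Newton iterations.

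Section \ref{sec:example} works out a $2\times2$ example, and Section \ref{sec:setup} introduces the perturbation models. In Section \ref{sec:algebra} we parametrize instances by their solutions and expand the Jacobian of this parametrization. Section \ref{sec:bounds} contains the volume bounds and the main theorem, and Section \ref{sec:algorithms} gives the algorithmic consequences. We discuss limitations in Section \ref{sec:discussion}. The proofs for Sections \ref{sec:algebra} and \ref{sec:algorithms} are collected in Section \ref{sec:proofs}.

\section{Example: a $2\times2$ program with fixed diagonal}\label{sec:example}

Let $n=m=2$ and $AX=(X_{11},X_{22})$. This is the smallest case of the Max-Cut relaxation. Suppose that $b_1,b_2>0$ and $C_{12}\ne0$, and let $\varsigma$ be the sign of $C_{12}$. The solution is
\[
X=\begin{pmatrix}b_1&-\varsigma\sqrt{b_1b_2}\\-\varsigma\sqrt{b_1b_2}&b_2\end{pmatrix},\qquad
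Z=|C_{12}|\begin{pmatrix}\sqrt{b_2/b_1}&\varsigma\\ \varsigma&\sqrt{b_1/b_2}\end{pmatrix},
\]
with $y_i=C_{ii}-Z_{ii}$. Both matrices have rank one, and their nonzero eigenvalues are
\[
\xi=b_1+b_2,\qquad \zeta=|C_{12}|\,\frac{b_1+b_2}{\sqrt{b_1b_2}}.
\]
On the hyperplane $C_{12}=0$ we have $Z=0$, and every feasible $X$ is optimal. The solution jumps when the data cross this hyperplane.

Now perturb $b=(1,1)$ and $C=0$ by Gaussian noise of size $\sigma\le1$. With probability greater than $1/4$ we have $b\in[1/2,2]^2$. In that case $\zeta\le 2.5|C_{12}|$, and the jump in $X$ has norm at least $\sqrt2$. So the solution is not $\lambda$-strictly complementary if $|C_{12}|\le0.4\lambda$, and the instance is not $t$-stable if $|C_{12}|\le1/(2t)$. For small $\lambda$ and large $t$, these slabs have probabilities of order $\lambda/\sigma$ and $1/(\sigma t)$. No general upper bound can have a better dependence on $\lambda$ or $t$.

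For larger programs there is no formula for the solution in terms of the data. It is always easy, however, to write the data in terms of the solution. If $(\cos\theta,\sin\theta)$ spans the range of $X$, then
\[
b=\xi(\cos^2\theta,\sin^2\theta),\qquad C_{12}=-\zeta\sin\theta\cos\theta,\qquad C_{ii}=y_i+Z_{ii}.
\]
The Jacobian determinant of this map is, up to sign, $2\xi\sin^2\theta\cos^2\theta$. It is a square times a monomial in the eigenvalues, so it does not decrease when an eigenvalue grows. Hence the solution cannot accumulate near $\xi=0$ or $\zeta=0$. We will see that this persists in every dimension.

\section{General problem setup}\label{sec:setup}

Vectors carry the Euclidean norm, which on $\Sym^n$ is the Frobenius norm, and linear maps carry the operator norm. The letter $L$ denotes an absolute constant whose value may change from line to line. We write $d=(b,c)\in\R^D$, where $D=m+N\le2N$, and consider two models.

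\medskip\noindent
\textit{Model I.} The matrix $A$ is fixed, and $d\sim\mathcal N(\bar d,\sigma^2I_D)$ for an arbitrary center $\bar d=(\bar b,\bar c)$. We denote the density of $d$ by $\rho$.

\medskip\noindent
\textit{Model II.} In addition $A=\bar A+\sigma G$, where $G$ has independent standard normal entries and is independent of $d$. We normalize $\|\bar A\|,\|\bar b\|,\|\bar c\|\le1$ and $\sigma\le1$.

\medskip
Model I preserves the structure of the constraints. In both models, an instance for which both programs are feasible is almost surely solvable. Indeed, $b$ and $c$ then lie in the convex sets $A\K$ and $A^T\R^m+\K^*$, and almost surely in their interiors, so both programs satisfy Slater's condition.

By Moreau's decomposition, every $w\in\R^N$ can be written uniquely as $w=w_+-w_-$ with $w_+\in\K$, $w_-\in\K^*$ and $\ip{w_+}{w_-}=0$. The maps $w\mapsto w_\pm$ are $1$-Lipschitz. For fixed $A$, define $\Phi:\R^N\times\R^m\to\R^D$ by
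\begin{equation}\label{eq:Phi}
\Phi(w,y)=(Aw_+,\ A^Ty+w_-).
\end{equation}
The solutions of $(A,d)$ are exactly the triples $(w_+,y,w_-)$ with $\Phi(w,y)=d$. For an SDP, $W_+$ and $W_-$ are the positive and negative parts of the symmetric matrix $W=X-Z$.

For fixed $A$, the sets of nearly degenerate data are
\begin{align*}
\mathcal M_\lambda&=\{d:\text{ some solution is not $\lambda$-strictly complementary}\},\\
\mathcal N_{R,t}&=\{d:\text{ some solution has }\|(x,y)\|\le R,\text{ and $(A,d)$ is not $t$-stable}\}.
\end{align*}
The first set is defined only for SDPs. To measure near-degeneracy of the matrix $A$ itself, let
\[
\Delta_P(A)=\min_{x\in\K,\ \|x\|=1}\|Ax\|,\qquad \Delta_D(A)=\min_{\|y\|=1}\dist(A^Ty,\K^*),
\]
and $\Delta(A)=\max\{\Delta_P(A),\Delta_D(A)\}$. The matrix is \textit{ill-posed} if $\Delta(A)=0$. Renegar's condition number $\mathcal C(A)$ is $\|A\|$ divided by the distance from $A$ to the ill-posed matrices. Since $\Delta$ is $1$-Lipschitz, $\mathcal C(A)\le\|A\|/\Delta(A)$. The Grassmann condition number is at most $\mathcal C(A)$ \cite{BF}.

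We want to bound the Gaussian measures of $\mathcal M_\lambda$, $\mathcal N_{R,t}$ and $\{\Delta\le\varepsilon\}$, and to deduce that the following property is typical.

\begin{defn}\label{def:kappa}
Given $\kappa\ge1$, an instance is \textit{$\kappa$-conditioned} if it is $\kappa$-stable, $\|A\|\le\kappa$, and its solution satisfies $\|(x,y,z)\|\le\kappa$. For an SDP we also require the solution to be $(1/\kappa)$-strictly complementary.
\end{defn}

\section{Algebraic description of degenerate programs}\label{sec:algebra}

This section describes the map $\Phi$ for fixed $A$. We begin with a standard identity that holds for every cone.

\begin{prop}\label{prop:monotone}
Let $(x,y,z)$ and $(x',y',z')$ be solutions for the data $d$ and $d'$, and put $u=(y,-x)$ and $u'=(y',-x')$. Then
\[
\ip{d'-d}{u'-u}=-\ip{x'-x}{z'-z}=\ip x{z'}+\ip{x'}z\ge0.
\]
Moreover, every fiber of $\Phi$ is convex.
\end{prop}

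For the rest of the section we consider SDPs. Let $W$ be invertible with $r$ positive eigenvalues, and write
\begin{equation}\label{eq:spectral}
W=Q\diag(\xi_1,\dots,\xi_r,-\zeta_{r+1},\dots,-\zeta_n)Q^T,
\end{equation}
where all $\xi_i,\zeta_j>0$ and $Q$ is orthogonal with columns $q_1,\dots,q_n$. The matrices $E_{ii}=q_iq_i^T$ and $E_{ij}=(q_iq_j^T+q_jq_i^T)/\sqrt2$, $i<j$, form an orthonormal basis of $\Sym^n$.

We call a pair $(i,j)$ with $i\le j$ \textit{positive} if $j\le r$, \textit{negative} if $i>r$, and \textit{mixed} otherwise. A set $S$ of $m$ pairs is \textit{admissible} if it contains all positive pairs and no negative pair. Let $A_S$ be the $m\times m$ matrix with columns $AE_{ij}$, $(i,j)\in S$, and define
\begin{equation}\label{eq:P}
P_{Q,r}(\xi,\zeta)=\sum_{S\text{ admissible}}\det(A_S)^2\prod_{\substack{(i,j)\text{ mixed}\\(i,j)\in S}}\xi_i\prod_{\substack{(i,j)\text{ mixed}\\(i,j)\notin S}}\zeta_j .
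\end{equation}

\begin{prop}\label{prop:jacobian}
The map $\Phi$ is smooth wherever $W$ is invertible, and
\[
|\det D\Phi(W,y)|=\frac{P_{Q,r}(\xi,\zeta)}{\prod_{i\le r<j}(\xi_i+\zeta_j)}.
\]
\end{prop}

Admissible sets play the role of the bases of a linear program. In the example of Section \ref{sec:example} the only admissible set is $\{(1,1),(1,2)\}$, and $P_{Q,1}=2\xi\sin^2\theta\cos^2\theta$. The degenerate data are the images under $\Phi$ of the hypersurface $\det W=0$ and of the points where all admissible minors vanish.

The denominator in Proposition \ref{prop:jacobian} cancels against part of the Vandermonde factor in Weyl's integration formula. Let $V(\xi)=\prod_{i<i'}|\xi_i-\xi_{i'}|$, and let $dQ$ denote Haar measure on the orthogonal group.

\begin{prop}\label{prop:density}
Outside a set of measure zero, every $d$ in the image of $\Phi$ has a unique preimage $(W,y)$, and this $W$ is invertible. There are constants $\gamma_{n,r}>0$ such that, for every measurable $f\ge0$,
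\[
\int_{\operatorname{im}\Phi}f(\Phi^{-1}(d))\,dd=\sum_{r=0}^n\gamma_{n,r}\int f(W,y)\,V(\xi)V(\zeta)P_{Q,r}(\xi,\zeta)\,d\xi\,d\zeta\,dQ\,dy,
\]
where $W$ is given by \eqref{eq:spectral} and $\xi,\zeta$ range over the positive orthants.
\end{prop}

\section{Bounds on the volume of nearly degenerate programs}\label{sec:bounds}

We first thicken the hypersurface on which strict complementarity fails. Although \eqref{eq:P} may have exponentially many terms, all its coefficients are squares, and this is all that we use.

\begin{theorem}[Upper bound for strict complementarity]\label{thm:sc}
For every SDP in Model I and every $\lambda>0$,
\[
\Prob(d\in\mathcal M_\lambda)\le\sqrt n\,\bigl(\|A\|\sqrt m+\sqrt N\bigr)\frac\lambda\sigma .
\]
\end{theorem}

The bound does not depend on the center, on the size of the solution or on any conditioning of $A$. The proof shifts all eigenvalues of one sign together, in the spirit of Wegner's estimate \cite{Wegner}.

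\begin{proof}[Proof of Theorem \ref{thm:sc}]
The eigenvalues of $X+Z$ are the numbers $\xi_i$ and $\zeta_j$. By Proposition \ref{prop:density}, the solution has density
\[
\gamma_{n,r}V(\xi)V(\zeta)P_{Q,r}(\xi,\zeta)\,\rho(\Phi(W,y))
\]
in the coordinates $(r,\xi,\zeta,Q,y)$. Its total mass is the probability of solvability.

Let $r\ge1$ and write $\xi=\xi^\circ+s(1,\dots,1)$ with $s=\min_i\xi_i$. Then $d\xi=d\xi^\circ\,ds$, where $\xi^\circ$ ranges over the boundary faces of the orthant. Fix all coordinates except $s$, and write the density as $g(s)\rho(s)$, where $\rho(s)$ is the Gaussian factor. The factor $V(\xi)$ does not depend on $s$, and $P_{Q,r}$ has nonnegative coefficients. Hence $g$ is nonnegative and nondecreasing.

As $s$ varies, $d$ moves along a line with velocity $(AF,0)$, where $F=E_{11}+\dots+E_{rr}$. If $AF=0$, then the columns $AE_{11},\dots,AE_{rr}$ are dependent. They occur in every admissible $A_S$, so $g\equiv0$. Otherwise $\rho(s)\to0$ as $s\to\infty$. In both cases, for every $s_0>0$,
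\[
g(s_0)\rho(s_0)\le g(s_0)\int_{s_0}^\infty|\rho'(s)|\,ds\le\int_0^\infty g(s)|\rho'(s)|\,ds .
\]
Since $\|F\|\le\sqrt n$, we have $|\rho'(s)|\le\rho(s)\sqrt n\,\|A\|\,\|b-\bar b\|/\sigma^2$. We integrate over $s_0\in(0,\lambda]$ and over the remaining coordinates, and we sum over $r\ge1$. Using Proposition \ref{prop:density} once more, we obtain
\[
\Prob\bigl(\text{solvable and some }\xi_i\le\lambda\bigr)\le\frac{\lambda\sqrt n\,\|A\|}{\sigma^2}\,\E\|b-\bar b\|\le\sqrt{nm}\,\|A\|\frac\lambda\sigma .
\]

The same argument applies to $\zeta$ when $r<n$. The velocity is now $(0,I-F)$, which is nonzero and has norm at most $\sqrt n$. The resulting bound is $\lambda\sqrt n\,\E\|C-\bar C\|/\sigma^2\le\sqrt{nN}\lambda/\sigma$.
\end{proof}

Some polynomial dependence on $n$ is necessary.

\begin{theorem}[Lower bound for strict complementarity]\label{thm:lower}
Let $m=N$ and let $A$ be the identity on $\Sym^n$. For every $0<\lambda\le\sigma n^{-1/6}$ there is a center $\bar d$ such that $\Prob(d\in\mathcal M_\lambda)\ge n^{1/6}\lambda/(L\sigma)$.
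\end{theorem}

\begin{proof}
Take $\bar b=\mu I$, so that $b=\mu I+\sigma H$ with $H$ from the Gaussian orthogonal ensemble. If $b$ is positive definite, then $(X,y,Z)=(b,C,0)$ is a solution. The variables $n^{1/6}(\lambda_{\min}(H)+\sqrt{2n})$ converge in distribution \cite{TW}. Hence some interval of length $Ln^{-1/6}$ contains $\lambda_{\min}(H)$ with probability at least $1/2$. This interval is covered by at most $(L+1)\sigma n^{-1/6}/\lambda$ intervals of the form $(a,a+\lambda/\sigma]$. Choose the most likely of them and set $\mu=-\sigma a$.
\end{proof}

We next turn to stability, for an arbitrary cone. Monotone maps have locally bounded variation \cite{AA}, and it is classical that maximal functions give pointwise Lipschitz bounds for such maps. Here we need constants that are polynomial in the dimension. We use the following two results. A set $\Gamma\subset\R^D\times\R^D$ is \textit{monotone} if $\ip{d'-d}{u'-u}\ge0$ for all $(d,u),(d',u')\in\Gamma$, and a map is monotone if its graph is.

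\begin{minty}[\cite{Minty}]
If $\Gamma$ is monotone and $\tau>0$, then there is a monotone $1$-Lipschitz map $J:\R^D\to\R^D$ with $J(d+\tau u)=d$ for all $(d,u)\in\Gamma$.
\end{minty}

\begin{maximal}[\cite{SS}]
Let $\nu$ be a finite measure on $\R^D$ and $\Lambda>0$. The centers of the balls $B$ with $\nu(B)>\Lambda\vol(B)$ form a set of volume at most $LD\,\nu(\R^D)/\Lambda$.
\end{maximal}

The inequality is stated in \cite{SS} for measures with a density. The general case follows by mollification and Fatou's lemma.

\begin{theorem}[Upper bound for stability]\label{thm:stable}
For every proper cone, every $A$, and all $R\ge1$ and $t>0$, in Model I we have
\[
\Prob(d\in\mathcal N_{R,t})\le\frac{LD^3R}{\sigma t}.
\]
\end{theorem}

The cone need not be semialgebraic. The proof shows that $J$ compresses a long tube into a small ball around each unstable $d$. There is not enough volume for this to happen at many points.

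\begin{proof}[Proof of Theorem \ref{thm:stable}]
Set
\[
s=\frac\sigma D,\qquad \tau=\frac{s}{3R},\qquad \eta=\frac2{\tau t}=\frac{6DR}{\sigma t}.
\]
We may assume that $5D\eta\le1$, since otherwise the bound exceeds one for $L\ge30$. By Proposition \ref{prop:monotone}, the pairs $(d,u)$ with $u=(y,-x)$ coming from solutions form a monotone set $\Gamma$. Let $J$ be the map from Minty's theorem. We claim that every $d\in\mathcal N_{R,t}$ is the center of a ball $B_d$ such that
\begin{equation}\label{eq:claim}
\vol\bigl(J^{-1}(B_d)\cap B(d,s)\bigr)>\frac{\vol(B_d)}{30D\eta}.
\end{equation}

Let $d\in\mathcal N_{R,t}$. There are $(d,u),(d',u')\in\Gamma$ with
\[
\|u\|\le R,\qquad \|d'-d\|\le R/t,\qquad \|u'-u\|>t\|d'-d\|.
\]
Put $p=d+\tau u$ and $p'=d'+\tau u'$, and write $p'-p=\ell\theta$ with $\ell\ge0$ and $\|\theta\|=1$. Monotonicity gives $\ell\ge\tau\|u'-u\|>0$. With $\ell_0=\frac12\min\{\ell,\tau R\}$ we therefore have $\|d'-d\|\le\eta\ell_0$.

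Fix $\beta\in(0,\ell_0]$. For $v\in\theta^\perp$, consider the orthogonal projection of $J(p+\beta\theta+v)-d+\eta v$ onto $\theta^\perp$. This is a Lipschitz and strongly monotone map of $\theta^\perp$ to itself, so it has a zero $v$. The point $q_\beta=p+\beta\theta+v$ then satisfies
\[
J(q_\beta)-d=\alpha\theta-\eta v
\]
for some $\alpha\in\R$. Monotonicity of $J$, applied to $q_\beta$ and $p$ and then to $q_\beta$ and $p'$, gives
\[
\alpha\beta\ge\eta\|v\|^2,\qquad \ip{\alpha\theta-\eta v-(d'-d)}{v-(\ell-\beta)\theta}\ge0 .
\]
The first inequality shows that $\alpha\ge0$. Since $\ell-\beta\ge\ell_0$, the second one gives
\[
\alpha\le\|d'-d\|\Bigl(1+\frac{\|v\|}{\ell-\beta}\Bigr)\le\eta(\ell_0+\|v\|).
\]
Combining them, we get $\|v\|^2\le\ell_0(\ell_0+\|v\|)$. Hence $\|v\|\le2\ell_0$ and $\|J(q_\beta)-d\|\le h$, where $h=5\eta\ell_0$.

Let $B_d=B(d,(D+1)h)$. In the hyperplane through $q_\beta$ orthogonal to $\theta$, take the disc with center $q_\beta$ and radius $Dh\le\ell_0$. Since $J$ is $1$-Lipschitz, it maps this disc into $B_d$. The disc lies within distance $\tau R+4\ell_0\le s$ of $d$. Let $\omega_D$ be the volume of the unit ball in $\R^D$, and note that $\omega_D\le2\omega_{D-1}$. By Fubini's theorem over $\beta$, the left side of \eqref{eq:claim} divided by $\vol(B_d)$ is at least
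\[
\frac{\ell_0\,\omega_{D-1}(Dh)^{D-1}}{\omega_D((D+1)h)^D}\ge\frac{\ell_0}{2eDh}=\frac1{10eD\eta}.
\]
This proves the claim.

Now let $B$ be any ball and $B^s$ its $s$-neighborhood. We apply the Stein--Str\"omberg inequality to the image under $J$ of Lebesgue measure on $B^s$. By \eqref{eq:claim},
\[
\vol(\mathcal N_{R,t}\cap B)\le LD^2\eta\,\vol(B^s).
\]
The superlevel sets of $\rho$ are balls. Integrating over the levels gives
\[
\Prob(d\in\mathcal N_{R,t})\le LD^2\eta\int\sup_{\|v\|\le s}\rho(p+v)\,dp\le LD^2\eta\Bigl(1+\frac{2s}{\sigma\sqrt{2\pi}}\Bigr)^D\le eLD^2\eta .
\]
In the middle step we enlarged the ball $\|v\|\le s$ to a cube and integrated one coordinate at a time.
\end{proof}

It remains to control the size of the solution, and for this we perturb $A$. For a general cone, the set of ill-posed matrices has no degree to insert into Crofton's formula. Its slices, however, lie on boundaries of convex sets, whose area is bounded as follows.

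\begin{ball}[\cite{Ball}]
The boundary of a convex set in $\R^q$ has standard Gaussian surface area at most $4q^{1/4}$.
\end{ball}

Integrating over parallel sets, we see that for a convex set $\mathcal Q\subset\R^q$ and a vector $g\sim\mathcal N(\bar g,\sigma^2I_q)$,
\begin{equation}\label{eq:shell}
\Prob\bigl(g\notin\operatorname{int}\mathcal Q,\ \dist(g,\mathcal Q)\le\varepsilon\bigr)\le4q^{1/4}\varepsilon/\sigma .
\end{equation}
This tool was applied in \cite{DST} to the individual constraints of a linear program. A general cone has no distinguished constraints, so we slice in a random direction.

\begin{theorem}[Upper bound for ill-posedness]\label{thm:illposed}
Let $\K\subset\R^N$ be a proper cone. Let $A\in\R^{m\times N}$, with any $m\ge1$, have independent Gaussian entries with arbitrary means and variance $\sigma^2$. Then
\[
\Prob(\Delta(A)\le\varepsilon)\le86\bigl(N^{1/2}m^{1/4}+m^{1/2}N^{1/4}\bigr)\frac\varepsilon\sigma .
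\]
In Model II it follows that $\E\log\mathcal C(A)\le\frac54\log N+\log(1/\sigma)+8$.
\end{theorem}

The same bound therefore holds for the Grassmann condition number. It is valid around every center, and its coefficient of $\log N$ is smaller than the one in the average-case bound of \cite{AB}.

\begin{proof}[Proof of Theorem \ref{thm:illposed}]
Let $\K_1\subset\R^p$ and $\K_2\subset\R^q$ be closed convex cones, and let $M$ be a $q\times p$ Gaussian matrix of the same kind as $A$. Let $\mathcal E$ be the event that both of the following hold:
\begin{enumerate}
\item[(a)] $\dist(Mx,\K_2)\le\varepsilon$ for some unit vector $x\in\K_1$;
\item[(b)] there is $y\ne0$ with $\ip y{Mx'-k}\ge0$ for all $x'\in\K_1$ and $k\in\K_2$.
\end{enumerate}
For a unit vector $a\in\R^p$, define
\[
\mathcal Q_a=\{k-M(x'-a):\ x'\in\K_1,\ \ip a{x'}=1,\ k\in\K_2\}.
\]
This set is convex. It depends only on the restriction of $M$ to $a^\perp$, which is independent of $Ma$.

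Condition (b) places $\mathcal Q_a$ in a half-space whose boundary contains $Ma$, so $Ma\notin\operatorname{int}\mathcal Q_a$. If the vector $x$ in (a) satisfies $\ip ax\ge1/(2\sqrt p)$, then the choice $x'=x/\ip ax$ shows that $\dist(Ma,\mathcal Q_a)\le2\sqrt p\,\varepsilon$. By \eqref{eq:shell}, for each $a$ these two conclusions hold together with probability at most $8p^{1/2}q^{1/4}\varepsilon/\sigma$.

Now choose $a$ uniformly on the sphere. We have $\E\ip ax^2=1/p$ and $\E\ip ax^4\le3/p^2$. By the Paley--Zygmund inequality and symmetry, $\ip ax\ge1/(2\sqrt p)$ with probability at least $3/32$. Fubini's theorem gives
\begin{equation}\label{eq:biconic}
\Prob(\mathcal E)\le86\,p^{1/2}q^{1/4}\varepsilon/\sigma .
\end{equation}

Since $\K$ is pointed, it has a compact convex base. If $\Delta_P(A)>0$, then the image of this base under $A$ can be separated from the origin, so $\Delta_D(A)=0$. Thus $\Delta(A)\le\varepsilon$ leaves two cases.
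\begin{itemize}
\item If $\Delta_D(A)=0$ and $\Delta_P(A)\le\varepsilon$, then $\mathcal E$ holds for $(M,\K_1,\K_2)=(A,\K,\{0\})$.
\item If $\Delta_P(A)=0$ and $\Delta_D(A)\le\varepsilon$, then $\mathcal E$ holds for $(M,\K_1,\K_2)=(A^T,\R^m,\K^*)$. Here we take $y=-x_0$ in (b), where $x_0$ is a nonzero element of $\K\cap\ker A$.
\end{itemize}
Adding the two bounds \eqref{eq:biconic} proves the first statement.

For $m\le N$ it yields $\E\log(1/\Delta)\le\log(172N^{3/4}/\sigma)+1$. In Model II we also have $\E\|A\|\le3\sqrt N$, and the second statement follows from Jensen's inequality.
\end{proof}

A large solution certifies that one of three Gaussian matrices is nearly ill-posed. This is a form of Renegar's bounds on the size of solutions \cite{Renegar}.

\begin{cor}\label{cor:size}
In Model II, let $R\ge1$ and $K>0$. The probability that $\|b\|,\|c\|\le K$ and that some solution has $\max\{\|x\|,\|y\|\}>R^2$ is at most $LN^{3/4}K/(\sigma R)$.
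\end{cor}

\begin{proof}
Recall that $\ip cx=\ip by$ for a solution. We distinguish three cases.

If $\|x\|,\|y\|\ge R$, then $Ax=b$ and $-A^Ty=z-c$ show that $\Delta(A)\le K/R$.

If $\|x\|>R^2$ and $\|y\|<R$, let $M$ be $A$ with the row $c^T$ appended. Then $M^T(-y,1)=z$, so $\Delta_D(M)=0$. Also $Mx=(b,\ip by)$ has norm at most $2KR$. Hence $\Delta(M)\le2K/R$.

If $\|y\|>R^2$ and $\|x\|<R$, let $M=(A,-b)$ and use the proper cone $\K\times[0,\infty)$. Then $M(x,1)=0$, so $\Delta_P(M)=0$. Also $-M^Ty=(z-c,\ip cx)$ lies within $2KR$ of the dual cone. Hence $\Delta(M)\le2K/R$.

Theorem \ref{thm:illposed} applies to each of the three matrices.
\end{proof}

\subsection{Scaling and polynomial conditioning}

We now choose the margins as functions of $N$, $\sigma$ and the failure probability $\delta$. This gives our main result.

\begin{theorem}[Smoothed conditioning]\label{thm:main}
Let $\K$ be any proper cone and let $0<\delta<1$.
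\begin{enumerate}
\item[\textup{(i)}] In Model I, suppose that $\|A\|\le1$ and $\sigma\le1$, and let $R\ge1$. With probability at least $1-\delta$, the instance either has no solution of norm at most $R$ or is $\kappa$-conditioned with
\[
\kappa=\frac{LN^3R}{\sigma\delta}.
\]
\item[\textup{(ii)}] In Model II, with probability at least $1-\delta$, the instance is either unsolvable or $\kappa$-conditioned with
\[
\kappa=\frac{LN^6\log(e/\delta)}{(\sigma\delta)^3}.
\]
\end{enumerate}
\end{theorem}

Part (i) applies to structured programs whose solutions are bounded a priori, such as the Max-Cut relaxation with $b$ near $(1,\dots,1)$. Part (ii) assumes nothing about the center beyond its normalization.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (i), apply Theorem \ref{thm:stable} with $t=\kappa$ and, for SDPs, Theorem \ref{thm:sc} with $\lambda=1/\kappa$. For a suitable $L$, each failure probability is at most $\delta/2$.

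For (ii), we exclude four events of probability at most $\delta/4$ each. By Gaussian concentration, outside the first event
\[
\|A\|,\|b\|,\|c\|\le K,\qquad\text{where }K=L\sqrt{N\log(e/\delta)}.
\]
By Corollary \ref{cor:size}, outside the second event every solution satisfies
\[
\|x\|,\|y\|\le R^2,\qquad\text{where }R=LN^{3/4}K/(\sigma\delta).
\]
In particular $\|z\|\le K(1+R^2)$. Conditionally on $A$, the vector $d$ follows Model I. We apply Theorem \ref{thm:stable} with $2R^2$ in place of $R$. Outside the third event, a solvable instance is then $t$-stable with
\[
t=LN^3R^2/(\sigma\delta)=O\bigl(N^{11/2}\log(e/\delta)/(\sigma\delta)^3\bigr).
\]
Finally, for SDPs, Theorem \ref{thm:sc} shows that outside the fourth event the solution is $\lambda$-strictly complementary with $1/\lambda=L\sqrt{nN}K/(\sigma\delta)$. All these quantities are at most the stated $\kappa$.
\end{proof}

\section{Consequences for algorithms}\label{sec:algorithms}

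The two results of this section are deterministic. They become smoothed complexity bounds when $\kappa$ is taken from Theorem \ref{thm:main}. We write $w^*=x^*-z^*$ and $p^*=(w^*,y^*)$, where $(x^*,y^*,z^*)$ is the solution.

\subsection{The alternating direction method of multipliers}

A stable instance has a unique $y^*$, so $A$ has full row rank. Let $\Pi$ be the orthogonal projection onto $\ker A$. ADMM with unit penalty parameter \cite{WGY} can be written as
\begin{equation}\label{eq:admm}
w_{k+1}=w_k-\mathcal R(w_k),\qquad \mathcal R(w)=A^T(AA^T)^{-1}(Aw_+-b)+\Pi(c-w_-).
\end{equation}
Its primal and dual iterates are $(w_k)_+$ and $(w_k)_-$. Each step needs one projection onto $\K$ and one linear solve with the fixed matrix $AA^T$.

\begin{cor}\label{cor:admm}
On a $\kappa$-conditioned instance over any proper cone, the iteration \eqref{eq:admm} with $w_0=0$ satisfies
\[
\|w_k-w^*\|\le\kappa\exp\Bigl(-\frac k{32\kappa^6}\Bigr)\qquad\text{for all }k\ge0 .
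\]
\end{cor}

Hence, in Model II and outside an event of probability $\delta$, ADMM comes within $\varepsilon$ of $x^*$ and $z^*$ on a solvable instance after $\operatorname{poly}(N,1/\sigma,1/\delta)\log(2/\varepsilon)$ iterations, simultaneously for all $\varepsilon\in(0,1)$.

\subsection{Termination in semidefinite programming}

An interior-point method for a linear program can be terminated by identifying the optimal basis, and this was the subject of \cite{ST}. The solution of an SDP is irrational in general. The natural analogue is to identify the optimal ranks and to reach a point from which Newton's method converges quadratically.

\begin{cor}\label{cor:newton}
Let $(X,y,Z)$ satisfy the constraints of a $\kappa$-conditioned SDP, and suppose that $\ip XZ\le(192\kappa^7)^{-2}$. Then $X-Z$ has exactly $\operatorname{rank}X^*$ positive and $\operatorname{rank}Z^*$ negative eigenvalues. Moreover, Newton's method for the equation $\Phi(p)=d$, started at $p_0=(X-Z,y)$, is well defined and satisfies $\|p_k-p^*\|\le2^{-2^k}$ for all $k\ge0$.
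\end{cor}

It therefore suffices to compute $O(\log(n/(\sigma\delta)))$ bits of the duality gap in Model II. After that, $O(\log\log(1/\varepsilon))$ Newton steps give accuracy $\varepsilon$. The proof also shows that $\|D\Phi(p^*)^{-1}\|\le4\kappa^2$. By Proposition \ref{prop:jacobian}, invertibility of $D\Phi(p^*)$ means that some admissible minor is nonzero, which implies primal and dual nondegeneracy. In this sense Theorem \ref{thm:main} is a quantitative form of the genericity theorem of \cite{AHO}.

\section{Discussion}\label{sec:discussion}

We have shown that the regularity assumptions of conic optimization typically hold with inverse polynomial margins near every instance. This contrasts with the findings of \cite{URBY} on faithfulness. There, every one of many hypersurfaces contributes to the exceptional set. Here a vanishing minor matters only where the optimality conditions hold, and convexity restricts this part of each hypersurface. Convexity enters our proofs in three ways: the parametrization $\Phi$ covers almost every solvable instance exactly once, the solution map is monotone, and the slices $\mathcal Q_a$ are convex.

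The dependence on $\lambda$ and $t$ in Theorems \ref{thm:sc} and \ref{thm:stable} is optimal, but we make no such claim for the dependence on the dimension. For $\|A\|\le1$, the correct power of $n$ in Theorem \ref{thm:sc} lies between $1/6$ and $3/2$. The exponents in Section \ref{sec:algorithms} are far too large to predict practical running times. Also, the iteration bound for ADMM holds with probability $1-\delta$ and is polynomial in $1/\delta$. It is not a bound on the expected number of iterations.

Our perturbations are Gaussian and act on all entries of $b$ and $c$, and in Model II on all entries of $A$. We have not treated perturbations that preserve sparsity, or the uniform distribution on a small ball in the Grassmannian. It would also be interesting to find an analogue of \eqref{eq:P} for hyperbolicity cones, which might extend Theorem \ref{thm:sc} beyond semidefinite programming.

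\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:monotone}]
We have $b'-b=A(x'-x)$ and $c'-c=A^T(y'-y)+(z'-z)$. Therefore
\[
\ip{b'-b}{y'-y}-\ip{c'-c}{x'-x}=-\ip{z'-z}{x'-x}.
\]
Since $\ip xz=\ip{x'}{z'}=0$, the right side equals $\ip x{z'}+\ip{x'}z$, and both terms are nonnegative.

If $d'=d$, then both terms vanish. Every convex combination of the two solutions is then feasible with zero gap. As $w=x-z$ is linear in the solution, the fiber is convex.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jacobian}]
The map $W\mapsto W_+$ is smooth on invertible matrices. By the Daleckii--Krein formula \cite[Section V.3]{Bhatia}, its derivative $\Omega$ is diagonal in the basis $(E_{ij})$. The diagonal entry $\Omega_{ij}$ equals $1$ for positive pairs, $0$ for negative pairs, and $\xi_i/(\xi_i+\zeta_j)$ for mixed pairs. Since $W_-=W_+-W$,
\[
D\Phi=\begin{pmatrix}A\Omega&0\\-(I-\Omega)&A^T\end{pmatrix}.
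\]
Suppose for the moment that $\Omega$ is any diagonal matrix with entries in $[0,1)$. Taking a Schur complement and applying the Cauchy--Binet formula, we get
\begin{align*}
|\det D\Phi|&=\det(I-\Omega)\det\bigl(A\Omega(I-\Omega)^{-1}A^T\bigr)\\
&=\sum_{|S|=m}\det(A_S)^2\prod_{(i,j)\in S}\Omega_{ij}\prod_{(i,j)\notin S}(1-\Omega_{ij}).
\end{align*}
By continuity, the first and last expressions agree for entries in $[0,1]$. For the actual $\Omega$ only admissible sets contribute, and substituting the mixed entries gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Let $U$ be the open set of points $(W,y)$ at which $W$ and $D\Phi$ are invertible. A point of $U$ is isolated in its fiber. Fibers are convex by Proposition \ref{prop:monotone}, so such a point is the entire fiber. Thus $\Phi$ restricts to a diffeomorphism from $U$ onto $\Phi(U)$.

The set $\{\det W=0\}$ has measure zero, and so does its image under the Lipschitz map $\Phi$. The image of the remaining points outside $U$ has measure zero by Sard's theorem. This proves the first statement. It also shows that the integral on the left equals $\int f\,|\det D\Phi|\,dW\,dy$, taken over all invertible $W$.

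By Weyl's integration formula \cite[Section 4.1]{AGZ}, on the matrices with $r$ positive eigenvalues we have
\[
dW=\gamma_{n,r}\,V(\xi)V(\zeta)\prod_{i\le r<j}(\xi_i+\zeta_j)\,d\xi\,d\zeta\,dQ .
\]
Proposition \ref{prop:jacobian} completes the proof.
\end{proof}

Both corollaries of Section \ref{sec:algorithms} use the following error bound for a $\kappa$-conditioned instance:
\begin{equation}\label{eq:errorbound}
\|p-p^*\|\le4\kappa^2\|\Phi(p)-d\|\qquad\text{whenever }\|\Phi(p)-d\|\le1/\kappa .
\end{equation}
To see this, let $p=(w,y)$ and $\varrho=\|\Phi(p)-d\|$. The triple $(w_+,y,w_-)$ is a solution for the data $\Phi(p)$. By stability, $\|w_+-x^*\|$ and $\|y-y^*\|$ are at most $\kappa\varrho$. The dual constraint then gives $\|w_--z^*\|\le(1+\kappa^2)\varrho$. Adding the three bounds yields \eqref{eq:errorbound}.

\begin{proof}[Proof of Corollary \ref{cor:admm}]
Write $\delta_x=w_+-x^*$ and $\delta_z=w_--z^*$. Since $b=Ax^*$ and $\Pi c=\Pi z^*$, we have
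\[
\mathcal R(w)=(I-\Pi)\delta_x-\Pi\delta_z,\qquad w-w^*-\mathcal R(w)=\Pi\delta_x-(I-\Pi)\delta_z .
\]
The inner product of these two vectors is $-\ip{\delta_x}{\delta_z}$, which is nonnegative by Proposition \ref{prop:monotone}. Hence
\begin{equation}\label{eq:fejer}
\|w_{k+1}-w^*\|^2\le\|w_k-w^*\|^2-\|\mathcal R(w_k)\|^2 .
\end{equation}
In particular, $\|w_k-w^*\|\le\|w^*\|\le\kappa$ for all $k$.

Given $w$ with $\|w-w^*\|\le\kappa$, choose $y$ such that $A^T(y-y^*)=-(I-\Pi)\delta_z$. Then $\Phi(w,y)-d=(A\delta_x,\Pi\delta_z)$ has norm at most $\kappa\|\mathcal R(w)\|$. If $\|\mathcal R(w)\|\le\kappa^{-2}$, then \eqref{eq:errorbound} gives
\[
\|w-w^*\|\le4\kappa^3\|\mathcal R(w)\| .
\]
If $\|\mathcal R(w)\|>\kappa^{-2}$, the same inequality follows from $\|w-w^*\|\le\kappa$. By \eqref{eq:fejer}, each step therefore multiplies the squared error by at most $1-1/(16\kappa^6)$.
\end{proof}

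\begin{proof}[Proof of Corollary \ref{cor:newton}]
Let $W=X-Z$ and $H=W_+-X=W_--Z$. Then
\[
\ip XZ=\ip{W_+-H}{W_--H}=\|H\|^2+\ip Z{W_+}+\ip X{W_-}\ge\|H\|^2 .
\]
Hence $\|\Phi(p_0)-d\|=\|(AH,H)\|\le2\kappa\ip XZ^{1/2}$, and \eqref{eq:errorbound} gives
\begin{equation}\label{eq:basin}
\|p_0-p^*\|\le\frac1{24\kappa^4}.
\end{equation}
All eigenvalues of $W^*$ exceed $1/\kappa$ in absolute value. So every $W$ with $\|W-W^*\|\le1/(2\kappa)$ has the same inertia as $W^*$, and its eigenvalues are at least $\mu=1/(2\kappa)$ in absolute value. This proves the statement about the ranks.

On this ball we use $W_\pm=(|W|\pm W)/2$ and
\[
|W|=\frac2\pi\int_0^\infty\bigl(I-s\operatorname{Im}(W-isI)^{-1}\bigr)\,ds .
\]
The second derivative of the resolvent with respect to $W$ has norm at most $2(\mu^2+s^2)^{-3/2}$, and $\int_0^\infty s(\mu^2+s^2)^{-3/2}ds=1/\mu$. Thus the second derivatives of $W_\pm$ have norm at most $2/(\pi\mu)\le2\kappa$. It follows that $D\Phi$ is Lipschitz there with constant $2\kappa\sqrt{1+\kappa^2}\le3\kappa^2$.

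Letting $p\to p^*$ in \eqref{eq:errorbound} shows that $\|D\Phi(p^*)^{-1}\|\le4\kappa^2$. For $\|p-p^*\|\le1/(24\kappa^4)$ we have $\|D\Phi(p)-D\Phi(p^*)\|\le1/(8\kappa^2)$, and so $\|D\Phi(p)^{-1}\|\le8\kappa^2$. By Taylor's formula, a Newton step from such a point $p_k$ satisfies
\[
\|p_{k+1}-p^*\|\le8\kappa^2\cdot\tfrac32\kappa^2\,\|p_k-p^*\|^2=12\kappa^4\|p_k-p^*\|^2 .
\]
Starting from \eqref{eq:basin}, induction gives $12\kappa^4\|p_k-p^*\|\le2^{-2^k}$ for all $k$.
\end{proof}

\end{document}
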